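\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{natbib}
\setcitestyle{authoryear}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{Exponential Weighting Is Universally Near-Optimal\\ under Temporal Distribution Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models trained on drifting data commonly weight the past exponentially, although such weights are optimal only for very special dynamics. This paper shows that little is lost by doing so. Suppose the shift is any superposition of mean-reverting and random-walk components, as it is for reversible Markov environments and many long-memory processes. Then exponential weighting has at most $5/4$ times the quadratic risk of any other weighting. The constant is sharp, and the required decay rate depends only on the effective sample size of the competing weights. With $J$ exponentials, the worst-case relative loss is $e^{-\pi\sqrt{2J}}$ up to polynomial factors, and no linear recursion with $J$ states does better. In a continuous-time Gaussian model where directions drift at different speeds, one forgetting matrix is within $5/4$ of the best possible estimator, in every dimension. Finally, for arbitrary sequences of distributions and arbitrary function classes, exponential weighting matches the cumulative uniform error of every nonincreasing weighting up to an absolute constant.
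\end{abstract}

\section{Introduction}

A learner in a changing environment has to decide how much to trust old data. Weighted empirical risk minimization (ERM) makes this decision explicit by attaching a weight to each past dataset. In practice the weights are very often exponential, with a half-life chosen by validation. Forecasters have found this choice hard to beat for decades \citep{gardner}, yet it is exactly optimal only under narrow models, such as a random walk observed with noise \citep{muth}.

Our starting point is the RIDER framework of \citet{rider}. They compute the asymptotic excess risk of weighted ERM under random temporal shifts and estimate the weights that minimize it. Exponential decay appears in their theory for ARMA(1,1) shifts. It appears again in their volatility experiment, where the estimated weights follow an exponential curve and perform about as well as a tuned half-life. They suggest that random shift models might explain why exponential weighting works. An explanation has to cover dynamics that are far from ARMA(1,1), so it must answer the following question: \emph{how much can any other weighting gain?}

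In this paper, we answer the question with bounds that are uniform over the dynamics. Earlier analyses evaluate exponential weights under a specified process \citep{cox,cohen}, or compare upper bounds under a specified drift condition \citep{brocka,brockb}. We compare the errors of two weightings on the same shift. Our contributions are as follows:
\begin{enumerate}
\item \textbf{Sharp efficiency of exponential weights.} For every weight vector there is an exponential one whose risk is at most $5/4$ times as large, simultaneously for all completely monotone shifts and all test functions (Theorem~\ref{thm:main}). Under such shifts, optimizing the shape of the weights can reduce the risk by at most $20\%$.
\item \textbf{Parametric families that close the gap.} We determine the worst-case efficiency of mixtures of $J$ exponentials, including the exact constant in the exponent (Theorem~\ref{thm:mix}). The bound does not depend on how long the memory of the shift is.
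\item \textbf{Comparison with all procedures.} The factor $5/4$ persists in a multivariate Gaussian model in which the benchmark is the Bayes estimator (Theorem~\ref{thm:matrix}).
\item \textbf{Guarantees without a shift model.} Against nonincreasing weights, exponential weighting loses a factor of at most $3$ under any shift with stationary increments (Theorem~\ref{thm:three}). In cumulative uniform error, it loses at most an absolute constant for any sequence of distributions and any function class, in finite samples (Theorem~\ref{thm:general}).
\end{enumerate}

\section{Model and Problem Definition}

\subsection{Weighted ERM under Evolving Distributions}

At each time $t\in\mathbb Z$ we observe $n_t$ i.i.d.\ draws from a distribution $\PP^t$. The sequence $(\PP^t)$ may be random, and the datasets are independent conditionally on it. Weighted ERM uses
\[
\hat\theta_t^\beta\in\argmin_{\theta\in\Theta}\sum_{k\ge1}\beta_k\hat\EE^{t-k}[L(\theta,D)],
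\qquad
\beta\in\cB=\Big\{\beta:\ \sum_{k\ge1}\beta_k=1,\ \sum_{k\ge1}k|\beta_k|<\infty\Big\}.
\]
Negative weights and infinite windows are allowed. The exponential weights are
\[
e^\lambda_k=(1-\lambda)\lambda^{k-1},\quad \lambda\in[0,1),\qquad\text{with}\qquad \|e^\lambda\|_2^2=w:=\frac{1-\lambda}{1+\lambda}.
\]
Thus $1/w$ is the effective number of datasets. The choice $\lambda=0$ keeps only the latest dataset, and $\lambda\to1$ approaches pooling.

For a test function $\phi$ with values in a separable Hilbert space, define the \emph{quadratic risk}
\[
V(\beta)=E\Big\|\sum_{k\ge1}\beta_k\big(\hat\EE^{t-k}[\phi]-\EE^t[\phi]\big)\Big\|^2 .
\]
This is exactly the expected excess risk for $L(\theta,D)=\|\theta-\phi(D)\|^2$, which covers mean embeddings, orthogonal series estimators and fixed-design least squares. Remark~\ref{rem:rider} gives the link to general smooth losses.

\paragraph{Summary of Notation.} We write $\EE^t$ for expectation under $\PP^t$, $\hat\EE^t$ and $\hat\PP^t$ for the empirical mean and measure at time $t$, and $E$ for expectation over all randomness. Set $X_t=\EE^t[\phi]$ and
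\[
B(z)=\sum_{k\ge1}\beta_kz^k,\qquad \tau_\beta(z)=\frac{1-B(z)}{1-z}=\sum_{j\ge0}\Big(\sum_{k>j}\beta_k\Big)z^j .
\]
For a power series, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the norms of its coefficient sequence. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.

\subsection{Time Series Models for the Shift}

\begin{assumption}[Stationary increments]\label{ass:stat}
The increments $\Delta_t=X_t-X_{t-1}$ are square-integrable, and $E\langle\Delta_s,\Delta_t\rangle$ depends only on $t-s$. The sampling variance $r=E\|\hat\EE^t[\phi]-X_t\|^2$ is finite and does not depend on $t$.
\end{assumption}

Let $F$ be the spectral measure of the increments. The drift part of the error is the filter $\tau_\beta$ applied to $\Delta$. The sampling errors are orthogonal to it and to each other. Hence
\begin{equation}\label{eq:spectral}
V(\beta)=\int|\tau_\beta(e^{i\omega})|^2F(d\omega)+r\|\beta\|_2^2 .
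\end{equation}

\begin{assumption}[Completely monotone shifts]\label{ass:cm}
There is a finite measure $Q$ on $[0,1]$ such that, for all $h\ge1$,
\[
E\|X_{t+h}-X_t\|^2=\int\frac{2(1-u^h)}{1-u^2}\,Q(du),
\]
where the integrand is $h$ at $u=1$.
\end{assumption}

The integrand is the variogram of an AR(1) process with coefficient $u$ and unit innovation variance. So the assumption says that, to second order, the shift is a superposition of such processes, ranging from white noise to a random walk. The variogram determines $F$, and \eqref{eq:spectral} becomes
\begin{equation}\label{eq:cm}
V(\beta)=\int G_u(\beta)\,Q(du)+r\|\beta\|_2^2,\qquad G_u(\beta)=\Big\|\frac{1-B(z)}{1-uz}\Big\|_2^2 .
\end{equation}
Both $Q$ and $r$ may depend on $\phi$ in any way. We give three examples.

\paragraph{Case 1: Reversible Markov environments.} Let $\PP^t$ be a function of the state, at time $t$, of a stationary reversible continuous-time Markov process. Langevin diffusions and reversible regime-switching chains are examples. By the spectral theorem, every square-integrable $X_t$ has autocovariance $\int u^{|h|}\mu(du)$ for a measure $\mu$ on $[0,1]$. Assumption~\ref{ass:cm} holds with $Q=(1-u^2)\mu$.

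\paragraph{Case 2: Long memory and rough shifts.} Any variogram that is a Bernstein function of $h$ qualifies, by its L\'evy--Khintchine representation. Examples are $\log(1+h)$ and $h^{2H}$ with $0<H\le1/2$.

\paragraph{Case 3: Autoregressive random weights.} The AR(1) and ARMA(1,1) examples of \citet{rider} correspond to measures $Q$ with one and two atoms.

\subsection{Efficiency of Exponential Weights}

\begin{theorem}[Exponential weighting is $80\%$ efficient]\label{thm:main}
Let $\beta\in\cB$, and define $\lambda$ by $\frac{1-\lambda}{1+\lambda}=\min\{1,\frac54\|\beta\|_2^2\}$. For every shift and every test function satisfying Assumptions~\ref{ass:stat} and~\ref{ass:cm},
\[
V(e^\lambda)\le\frac54\,V(\beta).
\]
The constant is sharp. For every $c<5/4$ there are an AR(1) shift and a finitely supported nonincreasing $\beta\in\cB$ with $\inf_\lambda V(e^\lambda)>c\,V(\beta)$.
\end{theorem}

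The proof is in the Appendix, Section~\ref{sec:pf-main}. The decay rate does not depend on the shift, the noise level or $\phi$. In Case~1 the theorem therefore applies to all linear combinations of a vector of test functions at once, and the second-moment matrices of the two errors are ordered up to the factor $5/4$.

\begin{remark}[Smooth losses]\label{rem:rider}
In the model of \citet{rider}, a parent distribution is reweighted on many small bins by stationary random weights $W^t$. For a smooth loss, a finite window and equal sample sizes, their Theorem~1 gives a limit law for the rescaled excess risk. Its mean is proportional to $E[(W^t-\sum_k\beta_kW^{t-k})^2]+r\|\beta\|_2^2$, with a factor that does not depend on $\beta$. This expression is \eqref{eq:spectral} with $X_t=W^t$. Truncating $e^\lambda$ to a window of length $K$ and renormalizing changes it by $o(1)$ as $K\to\infty$. Theorems~\ref{thm:main}, \ref{thm:mix} and~\ref{thm:three} thus apply to the asymptotic excess risk of smooth weighted ERM in that model.
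\end{remark}

\subsection{Mixtures of Exponentials}

The parametric weights of \citet{rider} combine pooling, the latest dataset and one exponential. More generally, let $\mathcal E_J\subset\cB$ consist of the convex combinations of at most $J$ exponential weight vectors. Define
\[
\kappa_J=\sup_{Q\ne0,\ r>0}\ \frac{\inf_{\beta\in\mathcal E_J}V(\beta)}{\inf_{\beta\in\cB}V(\beta)},
\]
with $V$ given by \eqref{eq:cm}. Theorem~\ref{thm:main} says that $\kappa_1=5/4$. A \emph{$J$-state recursion} is any $\beta\in\cB$ of the form $\beta_k=c^\intercal A^{k-1}d$, where $c,d\in\mathbb R^J$ and $A$ is a real $J\times J$ matrix with spectral radius below one. Every element of $\mathcal E_J$ has this form.

\begin{theorem}[Efficiency of $J$ exponentials]\label{thm:mix}
For all $J\ge1$,
\[
J^{-1}e^{-\pi\sqrt{2J}}\ \lesssim\ \kappa_J-1\ \lesssim\ J^2e^{-\pi\sqrt{2J}} .
\]
The lower bound remains true if $\mathcal E_J$ is replaced by the set of all $J$-state recursions.
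\end{theorem}

The proof is in Section~\ref{sec:pf-mix}. For a relative loss of $\varepsilon$ under every completely monotone shift, $(1+o(1))\log^2(1/\varepsilon)/(2\pi^2)$ running averages are necessary and sufficient. Since $\kappa_J\to1$, requiring the weights to be nonnegative and nonincreasing costs nothing for these shifts.

\subsection{Direction-Dependent Forgetting}

When different directions drift at different speeds, a procedure can improve on scalar weights by treating them differently. We study this in continuous time. Let $X_t\in\mathbb R^d$ be a centered stationary Gaussian process with
\[
E[X_{t+h}X_t^\intercal]=\sum_{j=1}^N\frac{e^{-a_j|h|}}{2a_j}\,Q_j,\qquad a_j>0,\quad Q_j\succeq0 .
\]
The matrices $Q_j$ need not commute. We observe $dY_t=X_t\,dt+dZ_t$, where $Z$ is an independent standard Brownian motion, so errors are measured in units of the sampling noise. For a symmetric matrix $\Lambda\succeq0$, let
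\[
\hat X^\Lambda_t=\int_{-\infty}^t\Lambda e^{-\Lambda(t-s)}\,dY_s .
\]
This is stochastic gradient descent on the squared loss with constant gain $\Lambda$. In an eigenbasis of $\Lambda$, it weights each coordinate exponentially with its own half-life.

\begin{theorem}[Comparison with the Bayes estimator]\label{thm:matrix}
For all $d$, $N$, $(a_j)$ and $(Q_j)$,
\[
\min_{\Lambda\succeq0}E\|\hat X^\Lambda_t-X_t\|^2\le\frac54\,E\big\|E[X_t\mid Y_s-Y_{s'},\ s'\le s\le t]-X_t\big\|^2 .
\]
Equality holds for $d=N=1$, $a_1=3$ and $Q_1=16$.
\end{theorem}

The proof is in Section~\ref{sec:pf-matrix}. The Bayes estimator can need $Nd$ states, while $\hat X^\Lambda$ uses $d$.

\section{General Shifts}

Some restriction is needed on either the shift or the competing weights. If $X_t=(-1)^t$ and $r=0$, then $\beta=(0,1,0,\dots)$ has zero risk and no exponential weighting does. We now drop Assumption~\ref{ass:cm} and require that $\beta_1\ge\beta_2\ge\cdots$. This includes sliding windows, triangular weights, power laws and the constrained weights in the volatility experiment of \citet{rider}.

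\subsection{Shifts with Stationary Increments}

\begin{theorem}[Arbitrary spectrum]\label{thm:three}
Let $\beta\in\cB$ be nonincreasing, and define $\lambda$ by $\frac{1-\lambda}{1+\lambda}=\min\{\frac12,3\|\beta\|_2^2\}$. For every shift and every test function satisfying Assumption~\ref{ass:stat},
\[
V(e^\lambda)\le3\,V(\beta).
\]
No constant below $16/9$ is possible, even if $\lambda$ may depend on the shift.
\end{theorem}

The proof is in Section~\ref{sec:pf-three}. The theorem covers sums of linear trends, cycles and stationary random shifts.

\subsection{Arbitrary Distributions and Function Classes}\label{sec:general}

Now let $\PP^1,\dots,\PP^T$ be any fixed distributions, with any sample sizes $n_t\ge1$. Let $\cF$ be a countable class of uniformly bounded measurable functions, and write $\|\mu\|_\cF=\sup_{f\in\cF}|\int f\,d\mu|$. There are no data before time $1$, so we set $\hat\PP^s=\mu_0$ for $s\le0$, where $\mu_0$ is a fixed finite measure. The choice $\mu_0=0$ simply discards the unused weights. For $p\ge1$, define
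\[
\mathrm{Err}_p(\beta)=\Big(\sum_{t=1}^TE\Big\|\sum_{k\ge1}\beta_k\hat\PP^{t-k}-\PP^t\Big\|_\cF^p\Big)^{1/p}.
\]
The \emph{median lag} of $\beta$ is the least $L$ with $\beta_1+\dots+\beta_L\ge1/2$.

\begin{theorem}[Arbitrary shifts and classes]\label{thm:general}
There is an absolute constant $C$ with the following property. Let $\beta\in\cB$ be nonincreasing with median lag $L$, and let $\lambda=1-1/\ell$ for any $\ell\in[L,2L]$. Then, for all $T$, $(\PP^t)$, $(n_t)$, $\mu_0$, $\cF$ and $p\ge1$,
\[
\mathrm{Err}_p(e^\lambda)\le C\,\mathrm{Err}_p(\beta).
\]
\end{theorem}

The proof is in Section~\ref{sec:pf-general}. If $\cF$ is the loss class, the cumulative expected excess risk of weighted ERM is at most $2\,\mathrm{Err}_1(\beta)$. For differentiable losses on a convex set with $\gamma$-strongly convex population risks, it is at most $\mathrm{Err}_2(\beta)^2/(2\gamma)$, with $\cF$ the class of unit directional derivatives of the loss. Every guarantee obtained by bounding these quantities for fixed nonincreasing weights therefore transfers to exponential weights. The weights sit inside the norm, so the comparison also accounts for any cancellation of drift that $\beta$ achieves.

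\section{Estimation of the Weights}

The results above reduce the choice of weights to a one-dimensional search. It can be carried out with the loss itself, without auxiliary test functions or a window length. Given $N$ candidate decay rates, \emph{aggregation at rate $\eta$} assigns to each candidate a probability proportional to $\exp(-\eta S)$, where $S$ is its cumulative one-step-ahead empirical loss since time $1$.

\begin{proposition}[Learning the decay rate]\label{prop:adapt}
\begin{enumerate}
\item[(a)] In the setting of Section~\ref{sec:general}, let the loss take values in $[0,1]$, let $\cF$ be the loss class, and suppose that measurable empirical minimizers exist. Use the candidates $\lambda=1-2^{-j}$ for $0\le j<N=\lceil\log_2T\rceil+1$, and draw $\hat\theta_t$ by aggregation at rate $\sqrt{8\log N/T}$. Then
\[
\sum_{t=1}^T\Big(E\big[\EE^t[L(\hat\theta_t,D)]\big]-\inf_\theta\EE^t[L(\theta,D)]\Big)\le2C\inf_\beta\mathrm{Err}_1(\beta)+\sqrt{\tfrac12T\log N},
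\]
where $\beta$ ranges over the nonincreasing weights supported on $\{1,\dots,T\}$.
\item[(b)] Suppose Assumptions~\ref{ass:stat} and~\ref{ass:cm} hold and $\|\phi\|\le1$. Let $\varepsilon\ge1/T$, and use the candidates $w=(1+\varepsilon)^{-j}$ for $0\le j<N=\lceil\log T/\log(1+\varepsilon)\rceil+1$. Let $\hat X_t$ be the average of their predictions under aggregation at rate $1/8$, for the loss $\|\theta-\phi(D)\|^2$. Then
\[
\frac1T\sum_{t=1}^TE\|\hat X_t-X_t\|^2\le\frac54(1+\varepsilon)^2\inf_{\beta\in\cB}V(\beta)+\frac{1+8\log N}{T}.
\]
\end{enumerate}
\end{proposition}

The proof, in Section~\ref{sec:pf-adapt}, combines our comparison theorems with standard regret bounds.

\section{Related Work}

\textbf{Temporal Shifts.} The classical theory of learning under drift bounds the risk of sliding windows and weighted samples \citep{bartlett,long,mohri}. Adaptive window selection is studied by \citet{mazzetto} and \citet{huang}, and a wavelet alternative by \citet{baby}. These adaptive methods give guarantees at individual times, whereas Theorem~\ref{thm:general} is cumulative. \citet{brocka,brockb} prove fast-rate upper bounds for general weights. \citet{wang} aggregate over forgetting factors, as we do in Proposition~\ref{prop:adapt}. Our contribution is to show that this one-parameter family competes with all the other shapes.

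\textbf{Exponential Smoothing.} \citet{muth} and \citet{cogger} identify the processes for which exponential smoothing is exactly optimal. \citet{cox} and \citet{cohen} compute its error under first-order autoregressive inputs, and Lemma~\ref{lem:ar}(i) is a version of their calculation. We are not aware of an earlier efficiency bound that is uniform over completely monotone shifts or over nonincreasing weights.

\textbf{Short Recursions for Long Memory.} Root-exponential rates are known for approximating fractional kernels by sums of exponentials \citep{bayer}, and related low-rank structure underlies spectral filtering \citep{hazan}. Closest to Theorem~\ref{thm:mix} is \citet{song}, who shows that order $\log^2(1/\varepsilon)$ states are necessary and sufficient for a power-law prediction kernel. Our bound concerns the relative risk, holds uniformly over all completely monotone shifts and noise levels, and identifies the constant in the exponent.

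\textbf{Analytic Tools.} The proof of Theorem~\ref{thm:mix} uses ideas from rational approximation and optimal quadrature \citep{newman,ganelius,andersson}, together with Markov's moment problem \citep{krein}. The use of Hardy's inequality in Lemma~\ref{lem:wiener} follows work on resolvents of convex Volterra kernels \citep{shea,gripenberg}.

\section{Conclusion}

We have shown that exponential weighting is close to optimal far beyond the models from which it is usually derived. Under completely monotone shifts its worst-case efficiency is exactly $80\%$, and mixtures of exponentials close the gap at a rate that we determine. Under arbitrary shifts it stays within a constant of every nonincreasing weighting.

Several questions remain. The best constant in Theorem~\ref{thm:three} lies between $16/9$ and $3$, and we have not optimized the constant in Theorem~\ref{thm:general}. That theorem compares uniform errors, which bound the excess risk of ERM but need not equal it. Theorem~\ref{thm:matrix} is proved only in continuous time and in the metric of the sampling noise. Finally, our results do not limit what non-monotone weights can gain from seasonality, or what nonlinear methods can gain from rare jumps.

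\newpage
\appendix

\section{Proofs}

\subsection{Proofs of Auxiliary Lemmas}

Throughout, $a=(1-u)/(1+u)$ for $u\in[0,1]$, and $w=(1-\lambda)/(1+\lambda)$.

\begin{lemma}[One autoregressive component]\label{lem:ar}
Fix $u\in[0,1]$.
\begin{enumerate}
\item[(i)] $G_u(e^\lambda)=\dfrac{(1+w)^2(1+a)^2}{4(a+w)}$.
\item[(ii)] For every $\beta\in\cB$ there is $b>0$ with $b\ge a$ such that
\[
G_u(\beta)\ge\frac{(1+b)^2}{4b},\qquad\|\beta\|_2^2=\frac{(b-a)^2}{b(1+a)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u<1$ and $u\ne\lambda$, partial fractions give
\[
\Big\|\frac{1-z}{(1-\lambda z)(1-uz)}\Big\|_2^2=\frac1{(\lambda-u)^2}\Big(w+a-\frac{4wa}{w+a}\Big).
\]
Substitute $\lambda-u=2(a-w)/((1+w)(1+a))$. The case $u=\lambda$ follows by continuity, and for $u=1$ both sides equal $1/(1-\lambda^2)$.

(ii) Let $c_j$ be the coefficients of $(1-B)/(1-uz)$, and put $G=G_u(\beta)<\infty$. Then $c_0=1$ and $\beta_j=uc_{j-1}-c_j$ for $j\ge1$. The triangle inequality gives
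\[
u\sqrt G-\sqrt{G-1}\le\|\beta\|_2\le u\sqrt G+\sqrt{G-1}.
\]
Let $\rho_0=\sqrt{1-1/G}$ and $\psi(\rho)=(u-\rho)/\sqrt{1-\rho^2}$. The two bounds are $\psi(\rho_0)$ and $\psi(-\rho_0)$. So $\psi(\rho)=\|\beta\|_2$ for some $|\rho|\le\rho_0$. This $\rho$ satisfies $\rho\le u$ and $G\ge1/(1-\rho^2)$. Take $b=(1-\rho)/(1+\rho)$.
\end{proof}

A nonincreasing $\beta\in\cB$ is a mixture of sliding windows. Let $M$ be a random integer with $P(M=j)=j(\beta_j-\beta_{j+1})$. Then
\begin{equation}\label{eq:windows}
B(z)=E[U_M(z)],\qquad U_j(z)=\frac{z+\dots+z^j}{j}.
\end{equation}

\begin{lemma}[Uniform deconvolution]\label{lem:wiener}
Let $\beta\in\cB$ be nonincreasing and finitely supported, with median lag $L$. Let $\lambda=1-1/\ell$ with $\ell\in[L,2L]$, and let $B_\lambda$ be the generating function of $e^\lambda$. Then $\Psi=(1-B_\lambda)/(1-B)$ satisfies $\|\Psi\|_1\lesssim1$.
\end{lemma}

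\begin{proof}
Write $\tau=\tau_\beta=E[\tau_M]$, where $\tau_j=(1-U_j)/(1-z)=\sum_{k<j}(1-k/j)z^k$. Then $\Psi=1/((1-\lambda z)\tau)$. Let $z=e^{i\omega}$ with $0<\omega\le\pi$, and let $s=|1-z|\in[2\omega/\pi,\omega]$. Since $(1-z)^2=-zs^2$, we have $\tau_j=(1-z)^{-1}+(1-z^j)/(js^2)$. Thus
\[
\re\tau_j=\frac12+\frac{1-\cos j\omega}{js^2},\qquad\im\tau_j=\frac{j\sin\omega-\sin j\omega}{js^2}\ge0 .
\]
In particular $\re\tau\ge1/2$ on the closed unit disc, so $\Psi$ is analytic near that disc.

\emph{Bounds for one window.} Summing geometric series gives $|U_j|\le\min\{1,2/(js)\}$ and $|U_j'|\le\min\{j,2/s\}$. If $j\omega\le3\pi/2$, then $\re\tau_j\gtrsim j$. Otherwise $|U_j|\le2/3$, and so $|\tau_j|\ge1/(3s)$. Also $|\tau_j'|\le j^2$, and $|\tau_j'|=|\tau_j-U_j'|/s\le4/s^2$. In summary,
\[
|\tau_j|\gtrsim\frac j{1+j\omega},\qquad|U_j'|\lesssim\frac j{1+j\omega},\qquad|\tau_j'|\lesssim\frac{j^2}{(1+j\omega)^2}.
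\]

\emph{Bounds for the mixture.} Set $\alpha(\omega)=E[M/(1+M\omega)]$ and $y=1+L\omega$. Split $B=B_0+B_1$, where $B_1=E[U_M1_{M\ge L}]$. We have
\[
\|B_0\|_1=P(M<L)\le\beta_1+\dots+\beta_{L-1}<1/2 .
\]
All $\tau_j$ lie in the first quadrant, so $|\tau|\ge E|\tau_M|/\sqrt2$. Also $|1-\lambda z|\ge\max\{1-\lambda,s/2\}$. These facts give
\[
|\tau|\gtrsim\alpha\ge\frac L{2y},\quad|\tau'|\lesssim-\alpha',\quad|B_1|\lesssim\frac1y,\quad|B_1'|\lesssim\alpha,\quad|1-\lambda z|\gtrsim\frac yL,\quad|\Psi|\lesssim\frac L{y\alpha}\le2 .
\]

\emph{Hardy's inequality.} Let $g=B_1^2\Psi$. Then
\[
|g'|=\Big|2B_1B_1'\Psi+B_1^2\Psi\Big(\frac\lambda{1-\lambda z}-\frac{\tau'}\tau\Big)\Big|\lesssim\frac L{y^2}+\frac L{y^3}\Big(\frac1\alpha\Big)' .
\]
The first term has integral at most $1$ over $[0,\pi]$. For the second, integration by parts and $1/\alpha\le2y/L$ bound the integral by $2+6\int_0^\pi Ly^{-3}d\omega\le5$. Hardy's inequality states that $\sum_{k\ge0}|f_k|/(k+1)\le\frac12\int_{-\pi}^\pi|f(e^{i\omega})|d\omega$ for $f=\sum f_kz^k\in H^1$ \citep{duren}. We apply it to $g'$. As $g$ has real coefficients and $g(0)=0$, we obtain $\|g\|_1\lesssim1$.

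Finally, $R=1/(1-B_0)$ has $\|R\|_1\le2$. Iterating the identity $1/(1-B)=R+RB_1/(1-B)$ once gives
\[
\Psi=(1-B_\lambda)(R+R^2B_1)+R^2g .
\]
Therefore $\|\Psi\|_1\le12+4\|g\|_1$.
\end{proof}

The next two lemmas are classical in substance \citep{ganelius,krein}. We prove the versions that we need. We will use the identity $\int_{\mathbb R}-\log|\tanh(y/2)|\,dy=\pi^2/2$.

\begin{lemma}[Interpolation nodes]\label{lem:nodes}
There is an absolute constant $C_0\ge1$ such that, for every $N\ge2$ and $\ell=\pi\sqrt N/2$, some $y_1,\dots,y_N\in\mathbb R$ satisfy
\[
\prod_{i=1}^N\Big|\tanh\frac{y-y_i}2\Big|\le C_0\,\ell\,e^{-\ell+|y|/2}\qquad\text{for all }y\in\mathbb R .
\]
\end{lemma}

\begin{proof}
The density $\rho(y)=2\pi^{-2}(\ell-|y|/2)_+$ has mass $N$. Choose $y_i$ with $\int_{-\infty}^{y_i}\rho=i$. The number of nodes in any interval is then at least its $\rho$-mass minus one. Let $k(y)=-\log|\tanh(y/2)|$ and $\bar k=\min\{k,\log\ell\}$. The superlevel sets of $\bar k$ are intervals, so integrating over the levels gives
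\[
\sum_ik(y-y_i)\ge\int\bar k(y-y')\rho(y')\,dy'-\log\ell .
\]
We have $\int(k-\bar k)\lesssim1/\ell$ and $\int|y|k(y)\,dy<\infty$. Moreover, $\rho$ is $1$-Lipschitz and at most $\ell$. So the right side is at least $\frac{\pi^2}2\rho(y)-\log\ell-O(1)$, which is at least $\ell-|y|/2-\log\ell-O(1)$.
\end{proof}

\begin{lemma}[Moment matching by intervals]\label{lem:markov}
Let $I$ be a compact interval, and let $P$ be a polynomial that is positive on $I$. Let $J\ge2$ and $\cK=\{q/P:\deg q\le2J-4\}$. For every measurable $\xi:I\to[0,1]$ there is a union $\Omega\subset I$ of at most $J-1$ intervals with $\int_\Omega g=\int_I\xi g$ for all $g\in\cK$.
\end{lemma}

\begin{proof}
The vectors $(\int_I\xi'(u)u^i/P(u)\,du)_{i\le2J-3}$, over measurable $0\le\xi'\le1$, form a compact convex set. Among the $\xi'$ that match $\xi$ for $i\le2J-4$, choose one that maximizes the last coordinate. Its vector is a boundary point. By the supporting hyperplane theorem, $\xi'$ maximizes $\int\xi'q/P$ over all $0\le\xi'\le1$, for some nonzero polynomial $q$ of degree at most $2J-3$. Hence $\xi'=1_{q>0}$ almost everywhere. Up to finitely many points, $\{q>0\}\cap I$ is a union of at most $J-1$ intervals.
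\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

\begin{proof}
Let $c=5/4$ and $v=\|\beta\|_2^2$. We have $\|e^\lambda\|_2^2\le cv$. By \eqref{eq:cm}, it remains to show that $G_u(e^\lambda)\le c\,G_u(\beta)$ for each $u$. The expression in Lemma~\ref{lem:ar}(i) is nondecreasing in $w$ on $[1,\infty)$. It therefore suffices to bound that expression at $w=cv$, even if $cv>1$.

Take $b$ from Lemma~\ref{lem:ar}(ii), and set $s=(b-a)/(b(1+a))\ge0$. Then
\[
v=bs^2,\qquad\frac{1+b}{1+a}=1+bs,\qquad\frac ab=\frac{1-s}{1+bs}.
\]
The desired bound $(1+w)^2(1+a)^2/(a+w)\le c(1+b)^2/b$ becomes
\[
(1+cbs^2)^2\le c(1+bs)(1-s)+c^2s^2(1+bs)^2 .
\]
Since $c-1=1/4$, the right side minus the left side equals
\[
\Big(cs-\frac12\Big)^2+cbs\Big(1-3s+\frac52s^2\Big).
\]
The last quadratic has discriminant $-1$, so it is positive. This proves the inequality.

For sharpness, let $r=1$ and $Q=q\delta_u$ with $q=64a^2/9$, and let $a\downarrow0$. By Lemma~\ref{lem:ar}(i), every $\lambda$ satisfies
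\[
V(e^\lambda)\ge w+\frac q{4(a+w)}\ge\sqrt q-a=\frac53a .
\]
Let $b=5a/3$, $\rho=(1-b)/(1+b)$ and $\beta^\circ_k=(u-\rho)\rho^{k-1}$. Then $(1-B^\circ)/(1-uz)=1/(1-\rho z)$, so the right side of \eqref{eq:cm} at $\beta^\circ$ equals
\[
q\,\frac{(1+b)^2}{4b}+\frac{(b-a)^2}{b(1+a)^2}=\Big(\frac43+o(1)\Big)a .
\]
The weights $\beta^\circ$ sum to less than one. Truncate them at lag $K$ and spread the missing mass evenly over lags $1,\dots,K$. The resulting weights are nonincreasing, lie in $\cB$, and converge to $\beta^\circ$ in $\ell^2$ as $K\to\infty$. Since $u<1$, the right side of \eqref{eq:cm} is continuous in $\ell^2$. Letting $K\to\infty$ and then $a\downarrow0$ gives the ratio $5/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:pf-mix}

By scaling we may take $r=1$. Put
\[
S(x)=1+\int\frac{Q(du)}{(1-u)^2+ux}.
\]
On the unit circle, $|1-uz|^2=(1-u)^2+ux$ with $x=|1-z|^2$. So \eqref{eq:cm} reads $V(\beta)+1=\frac1{2\pi}\int|1-B|^2S\,d\omega$. Suppose that $S=\sigma^2|\Phi|^2$ on the circle, where $\Phi(0)=1$ and $(1-z)\Phi$ is bounded and analytic in the disc. Then $(1-B)\Phi=\tau_\beta(1-z)\Phi$ is bounded and analytic, with constant term one. Hence
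\begin{equation}\label{eq:szego}
V(\beta)=\sigma^2-1+\sigma^2\|(1-B)\Phi-1\|_2^2\qquad\text{for all }\beta\in\cB .
\end{equation}

\begin{proof}[Proof of the upper bound]
Since $\kappa_J\le5/4$, we may assume that $J$ is large. If $Q$ is concentrated at $0$, the infimum of $V$ is approached by $e^\lambda$ as $\lambda\to1$. We exclude this case.

\emph{Step 1: Factorization.} The function $S$ is a Stieltjes function with $S(\infty)\ge1$. Every nonzero Stieltjes function has a representation
\[
\log S(x)=\mathrm{const}+\int_0^\infty\Big(\frac1{t+x}-\frac t{1+t^2}\Big)\xi(t)\,dt,\qquad0\le\xi\le1
\]
\citep[Chapters 6--7]{ssv}. Monotone convergence as $x\to\infty$ turns this into $\log S(x)=\log S(\infty)+\int\xi(t)\,dt/(t+x)$. Substitute $t=(1-u)^2/u$ and regard $\xi$ as a function of $u\in(0,1)$. We have
\[
\frac{|dt|}{t+x}=\frac{1-u^2}{u|1-uz|^2}\,du=\Big(\frac1u+2\re\frac z{1-uz}\Big)du .
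\]
Thus $S=\sigma^2|\Phi|^2$, where
\[
\Phi(z)=\exp\int_0^1\frac{z\,\xi(u)}{1-uz}\,du,\qquad\sigma^2=S(\infty)\exp\int_0^1\frac{\xi(u)}u\,du .
\]
On the disc, $\re[z/(1-uz)]\ge-1$. Therefore $(1-z)\Phi=\exp(-\int_0^1z(1-\xi)/(1-uz)\,du)$ is bounded, and \eqref{eq:szego} applies. Let $m=\int_0^1\xi\,du\in(0,1]$. Since $\sigma^2\ge e^m$, we obtain
\begin{equation}\label{eq:ratio}
\frac{V(\beta)}{\inf_\cB V}-1\le\frac2m\,\|(1-B)\Phi-1\|_2^2 .
\end{equation}

\emph{Step 2: Construction of the weights.} Apply Lemma~\ref{lem:nodes} with $N=2J-4$. Set $\eta=C_0\ell e^{-\ell}$ and $\delta=\ell^2\eta^2m$. For large $J$ we have $\delta<m/2$. Define
\[
p_i=\frac{1-me^{y_i}}{1+me^{y_i}},\qquad P(z)=\prod_{i=1}^N(1-p_iz),\qquad b(z)=\frac{z\prod_{i=1}^N(z-p_i)}{P(z)} .
\]
The Blaschke product $b$ has modulus one on the circle. If $a=me^y$, then $|u-p_i|/(1-p_iu)=|\tanh((y-y_i)/2)|$. Hence
\begin{equation}\label{eq:blaschke}
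|b(u)|\le\eta\max\{\sqrt{a/m},\sqrt{m/a}\},\qquad0\le u<1 .
\end{equation}
Let $\Omega$ be given by Lemma~\ref{lem:markov} for $\xi$ on $I=[0,1-\delta]$. Up to a null set, $\Omega\cup[1-\delta,1]$ is a union of $J'\le J$ intervals $[\lambda_i,u_i]$ with $0\le\lambda_1<u_1<\dots<\lambda_{J'}<u_{J'}=1$. Define $B$ by
\[
1-B(z)=\prod_{i=1}^{J'}\frac{1-u_iz}{1-\lambda_iz}=\exp\Big(-\int_{\Omega\cup[1-\delta,1]}\frac{z\,du}{1-uz}\Big).
\]
Partial fractions give $B(z)=\sum_i\nu_iz/(1-\lambda_iz)$, with
\[
\nu_i=(u_i-\lambda_i)\prod_{j\ne i}\frac{\lambda_i-u_j}{\lambda_i-\lambda_j}>0 .
\]
Also $B(1)=1$. So the corresponding weights $\beta$ lie in $\mathcal E_J$.

\emph{Step 3: The error.} We have $(1-B)\Phi=\exp(D_1+D_2)$, where
\[
D_1(z)=-\int_{1-\delta}^1\frac{z(1-\xi)}{1-uz}\,du,\qquad D_2(z)=\int_I\frac{z(\xi-1_\Omega)}{1-uz}\,du .
\]
Since $\|1/(1-uz)\|_2\le(1-u)^{-1/2}$, we get $\|D_1\|_2\le2\sqrt\delta$. Also $\re D_1\le\delta$.

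The identity $b(z)b(1/z)=1$ shows that $u\mapsto(1-b(z)b(u))/(1-uz)$ lies in the complex span of $\cK$. This function therefore integrates to zero against $\xi-1_\Omega$, and
\[
D_2(z)=z\,b(z)\int_I\frac{(\xi-1_\Omega)\,b(u)}{1-uz}\,du .
\]
Let $Z=\int_I|\xi-1_\Omega|\,|b(u)|\,a^{-1/2}du$. On $I$ we have $1-u\ge\max\{a,\delta\}$. So $\|D_2\|_2\le Z$, and $|D_2|\le Z/\sqrt\delta$ on the disc. Constants belong to $\cK$, which gives $\int_I|\xi-1_\Omega|\le2m$. Split the integral defining $Z$ according to whether $a\ge m$. By \eqref{eq:blaschke} and $a\ge(1-u)/2$,
\[
Z\le2\eta\sqrt m+\eta\sqrt m\int_\delta^{2m}\frac{2\,dv}v\lesssim\ell\eta\sqrt m=\sqrt\delta .
\]
Thus $D=D_1+D_2$ satisfies $\|D\|_2\lesssim\sqrt\delta$ and $\re D\lesssim1$. Since $|e^D-1|\le|D|\max\{1,e^{\re D}\}$, it follows that $\|(1-B)\Phi-1\|_2^2\lesssim\delta$. By \eqref{eq:ratio}, $\kappa_J-1\lesssim\ell^4e^{-2\ell}$. As $2\ell=\pi\sqrt{2(J-2)}$, this is the claimed bound.
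\end{proof}

\begin{proof}[Proof of the lower bound]
\emph{Step 1: A hard shift.} Now let $\ell=\pi\sqrt{2J}$ and $m=e^{-\ell}/2$. For $|y|\le\ell$, put $a=me^y$ and $u(y)=(1-a)/(1+a)\in[1/3,1)$. Let $\nu$ be the image under $u(\cdot)$ of the measure $\frac m{4\ell}\min\{1,e^y\}\,dy$ on $[-\ell,\ell]$. Since $1-u\ge a$,
\[
\int\nu(du)\le\frac m2,\qquad\int\frac{\nu(du)}{1-u}\le\frac12 .
\]
Define $\beta^*_k=\int u^{k-1}\nu(du)$ and $\Phi=1/(1-B^*)$. Then $2/3\le|\Phi|\le2$ on the disc.

The function $H(\zeta)=1-\int\nu(du)/(\zeta-u)$ maps the upper half-plane to itself. It is positive on the real line outside a compact subset of $[1/3,1)$, and it tends to $1$ at infinity. The Nevanlinna representation of $-1/H$ gives $1/H(\zeta)=1+\int\mu(du)/(\zeta-u)$ for a positive measure $\mu$ on that compact set. Taking $\zeta=1/z$ shows that $\Phi$ has coefficients $\psi_0=1$ and $\psi_k=\int u^{k-1}\mu(du)$. Consequently, for $h\ge0$,
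\[
\sum_{k\ge0}\psi_k\psi_{k+h}=\int u^{h-1}\Phi(u)\,\mu(du)+1_{h=0}\Big(1-\int\frac{\mu(du)}u\Big).
\]
The last bracket is $1/H(0)$. Set $\sigma^2=H(0)$ and $Q(du)=\sigma^2(1-u^2)\Phi(u)\mu(du)/u$. Comparing Fourier coefficients gives $S=\sigma^2|\Phi|^2$. This pair $(Q,1)$ is realized by $\PP^t=N(X_t,1)$ and $n_t=1$, for a stationary Gaussian process $X$.

By \eqref{eq:szego}, $V(\beta)=\sigma^2-1+\sigma^2\|(B-B^*)\Phi\|_2^2$. Spreading the missing mass of $\beta^*$ over a long window shows that $\inf_\cB V=\sigma^2-1=\int\nu(du)/u\le3m/2$. Therefore
\begin{equation}\label{eq:lower}
\frac{V(\beta)}{\inf_\cB V}-1\gtrsim\frac{\|\beta-\beta^*\|_2^2}m .
\end{equation}

\emph{Step 2: Distance from $J$-state recursions.} Let $\beta_k=c^\intercal A^{k-1}d$. Let $b(z)=\prod_p(z-p)/(1-\bar pz)$, where $p$ runs over the eigenvalues of $A$ with multiplicity. Then $b$ is real on the real line, and $b(A)=0$ by the Cayley--Hamilton theorem. Define
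\[
g(z)=\sum_{j\in\mathbb Z,\ |j|\le\ell}\frac{\sqrt{1-u(j)^2}}{1-u(j)z},\qquad f=b^2g=\sum_{k\ge0}f_kz^k .
\]
We have $\|f\|_2=\|g\|_2\le2\ell+1$. At $z=u(y)$, the $j$th term of $g$ equals $\sqrt{a_j}(1+a)/(a+a_j)$, where $a_j=me^j$. Keeping one term with $|j-y|\le1$ gives $g(u(y))\gtrsim a^{-1/2}$. Since $\sum_k\beta_kf_{k-1}=c^\intercal f(A)d=0$, the Cauchy--Schwarz inequality yields
\[
(2\ell+1)\|\beta-\beta^*\|_2\ge\sum_k\beta^*_kf_{k-1}=\int b^2g\,d\nu\gtrsim\frac{\sqrt m}\ell\int_{-\ell}^\ell b(u(y))^2e^{-|y|/2}\,dy .
\]
Write an eigenvalue as $p=(1-\gamma)/(1+\gamma)$ with $\re\gamma>0$. Its factor in $b(u(y))$ has modulus
\[
\frac{|a-\gamma|}{|a+\bar\gamma|}\ge\frac{|a-|\gamma||}{a+|\gamma|}=\Big|\tanh\frac{y-\log(|\gamma|/m)}2\Big| .
\]
Hence $\int_{-\ell}^\ell\log|b(u(y))|\,dy\ge-J\pi^2/2$. By Jensen's inequality,
\[
\frac1{2\ell}\int_{-\ell}^\ell b(u(y))^2e^{-|y|/2}\,dy\ge\exp\Big(-\frac{\pi^2J}{2\ell}-\frac\ell4\Big)=e^{-\ell/2}.
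\]
So $\|\beta-\beta^*\|_2^2\gtrsim me^{-\ell}/\ell^2$, and \eqref{eq:lower} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matrix}}\label{sec:pf-matrix}

\begin{proof}
Let $A=\mathrm{diag}(a_1I_d,\dots,a_NI_d)$, and let $C$ be the $Nd\times d$ matrix with blocks $Q_j^{1/2}$. In law, $X=C^\intercal x$, where $dx=-Ax\,dt+dW$ for a standard Brownian motion $W$. The error covariance of the conditional mean of $x_t$ is the unique positive definite solution of $A\Sigma+\Sigma A+\Sigma CC^\intercal\Sigma=I$ \citep{kb}.

Put $M=(A^2+CC^\intercal)^{1/2}$. Then
\[
(A+M)A+A(A+M)+CC^\intercal=(A+M)^2,
\]
so $\Sigma=(A+M)^{-1}$. Moreover, $CC^\intercal=\frac12[(M-A)(M+A)+(M+A)(M-A)]$. The Bayes risk is therefore
\[
R^*=\tr(CC^\intercal\Sigma)=\tr M-\tr A .
\]

For a scalar decay rate $\lambda\ge0$, the noise contributes $\lambda/2$ to the risk. A component with rate $a_j$ and unit intensity contributes
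\[
\frac1{2\pi}\int_{\mathbb R}\frac{\omega^2\,d\omega}{(\omega^2+\lambda^2)(\omega^2+a_j^2)}=\frac1{2(a_j+\lambda)} .
\]
Summing over an eigenbasis of $\Lambda$ shows that the risk of $\hat X^\Lambda$ is
\[
R(\Lambda)=\frac12\tr\Lambda+\frac12\sum_j\tr\big[Q_j(a_jI+\Lambda)^{-1}\big].
\]
This function is continuous and coercive on the cone $\Lambda\succeq0$. Let $\Lambda$ be a minimizer, and let $K$ be the $Nd\times d$ matrix with blocks $Q_j^{1/2}(a_jI+\Lambda)^{-1}$. The gradient of $R$ is $\frac12(I-K^\intercal K)$, so first-order optimality gives
\[
K^\intercal K\preceq I,\qquad\tr(K^\intercal K\Lambda)=\tr\Lambda .
\]
Since $C=AK+K\Lambda$, we obtain
\[
\tr(K^\intercal C)=\tr(K^\intercal AK)+\tr\Lambda,\qquad R(\Lambda)=\tr\Lambda+\frac12\tr(K^\intercal AK).
\]

Let $\Pi=KK^\intercal$, so that $0\preceq\Pi\preceq I$. The block matrix $O=[\,I-\frac25\Pi,\ \frac45K\,]$ is a contraction, because $OO^\intercal=I-\frac4{25}(\Pi-\Pi^2)\preceq I$. The nuclear norm of the block matrix $[A,C]$ is $\tr M$. By duality of the nuclear and operator norms,
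\[
\tr M\ge\tr\big(O[A,C]^\intercal\big)=\tr A-\frac25\tr(K^\intercal AK)+\frac45\tr(K^\intercal C)=\tr A+\frac45R(\Lambda).
\]
Thus $R(\Lambda)\le\frac54R^*$. In the stated example, $R^*=5-3=2$ and $\min_\lambda\{\lambda/2+8/(3+\lambda)\}=5/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:pf-three}

\begin{proof}
Let $v=\|\beta\|_2^2$. We have $w\le3v$ and $\tau_{e^\lambda}=1/(1-\lambda z)$. By \eqref{eq:spectral}, it suffices to prove that $|(1-\lambda z)\tau_\beta(z)|\ge1/\sqrt3$ on the circle. By symmetry and continuity, we may take $z=e^{i\omega}$ with $0<\omega\le\pi$.

Let $c=\cot(\omega/2)$, so that $1/(1-z)=(1+ic)/2$. Then
\[
(1-\lambda z)\tau_\beta=\frac{(1-B)(1+iwc)}{1+w},\qquad\text{and hence}\qquad|(1-\lambda z)\tau_\beta|\ge\frac{1-\re[B(1+iwc)]}{1+w}.
\]
For a window of length $j$, put $x=\frac c2\sin j\omega$. Then $|x|\le\frac{jc}2\sin\omega\le j$. Using $1-\cos j\omega\ge\frac12\sin^2j\omega$, we get
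\[
\re[jU_j(1+iwc)]=\tfrac12\big[(1-w)c\sin j\omega-(1+wc^2)(1-\cos j\omega)\big]\le(1-w)x-wx^2\le\Gamma(j),
\]
where $\Gamma(j)=\int_0^j(1-w-2wt)_+\,dt$. By \eqref{eq:windows} and summation by parts,
\[
\re[B(1+iwc)]\le\sum_{j\ge1}\beta_j\big(\Gamma(j)-\Gamma(j-1)\big).
\]
If $w=1/2$, the right side is at most $\Gamma(\infty)=1/8$. The modulus is then at least $7/12>1/\sqrt3$.

If $w=3v<1/2$, Cauchy--Schwarz bounds the right side by $\sqrt{v(1-w)^3/(6w)}=\sqrt{(1-w)^3/18}$. We then need
\[
1+w+\sqrt{(1-w)^3/6}\le\sqrt3 .
\]
The left side is convex in $w$, and it is below $1.65$ at $w=0$ and at $w=1/2$. This proves the upper bound.

For the lower bound, take $r=0$ and $X_t=(t,\frac{\sqrt{27}}2(-1)^t)\in\mathbb R^2$. Then $V(\beta)=\tau_\beta(1)^2+27\,\tau_\beta(-1)^2$. The weights $(\frac12,\frac12,0,\dots)$ have risk $9$. Exponential weights have risk $(1-\lambda)^{-2}+27(1+\lambda)^{-2}$, whose minimum is $16$, at $\lambda=1/2$.
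\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:pf-general}

\begin{proof}
We may assume that $\beta$ is finitely supported. Indeed, its tail beyond lag $\max\{T,L\}$ can be replaced by a finite flat block of the same mass, keeping the weights nonincreasing. This changes neither $L$ nor $\mathrm{Err}_p(\beta)$.

For a sequence $x$ of random signed measures that vanishes at times $t\le0$, let $[x]=(\sum_{t=1}^TE\|x_t\|_\cF^p)^{1/p}$. Minkowski's inequality gives $[c*x]\le\|c\|_1[x]$ for every sequence $c$ supported on the nonnegative integers. We identify power series with convolution operators. For $t\ge1$, put $x_t=\PP^t-\mu_0$ and $\varepsilon_t=\hat\PP^t-\PP^t$. Set both to zero for $t\le0$. Since the weights sum to one,
\[
\mathrm{Err}_p(\beta)=[B\varepsilon-(1-B)x].
\]
The $\varepsilon_t$ are independent and centered. Jensen's inequality and the triangle inequality therefore give
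\[
[(1-B)x]\le\mathrm{Err}_p(\beta),\qquad[B\varepsilon]\le2\,\mathrm{Err}_p(\beta).
\]

\emph{Distributional variation.} By Lemma~\ref{lem:wiener},
\[
[(1-B_\lambda)x]=[\Psi(1-B)x]\lesssim[(1-B)x].
\]

\emph{Sampling variation.} Write $e=e^\lambda$. We claim that $e\le2(\beta+e*\beta)$ coordinatewise. Let $S_k=\beta_1+\dots+\beta_k$. Since $e$ is nonincreasing, $(e*\beta)_k\ge S_{k-1}e_k$. This proves the claim for $k>L$. For $k\le L$ we have $1/2\le S_L\le S_{k-1}+L\beta_k$ and $e_k\le1/L$. So $\beta_k\ge(1/2-S_{k-1})e_k$, and the claim follows.

If $0\le c\le c'$ coordinatewise, then $[c*\varepsilon]\le[c'*\varepsilon]$. To see this, note that $E\|\sum_kc_k\varepsilon_{t-k}\|_\cF^p$ is convex in $c$, so its maximum over the box $0\le c\le c'$ is attained at a vertex. By Jensen's inequality, deleting independent centered summands cannot increase it. Consequently,
\[
[B_\lambda\varepsilon]\le2[B\varepsilon]+2[B_\lambda B\varepsilon]\le4[B\varepsilon].
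\]
Adding the two bounds completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:adapt}}\label{sec:pf-adapt}

\begin{proof}
We use two regret bounds for aggregation of $N$ experts \citep[Chapters 2--3]{cbl}. For losses in $[0,1]$ and rate $\sqrt{8\log N/T}$, the expected regret is at most $\sqrt{\frac12T\log N}$. For $\eta$-exp-concave losses and rate $\eta$, the averaged prediction has regret at most $(\log N)/\eta$. Every prediction at time $t$ depends only on earlier data. Its empirical loss at time $t$ is therefore conditionally unbiased for its risk under $\PP^t$.

(a) Any admissible $\beta$ has median lag $L\le T$, so some candidate has $2^j\in[L,2L]$. The cumulative expected excess risk of that candidate is at most $2\,\mathrm{Err}_1(e^\lambda)$. Apply Theorem~\ref{thm:general} and the first regret bound.

(b) The squared loss is $1/8$-exp-concave on the unit ball. The average risk of $\hat X_t$ thus exceeds that of the best candidate by at most $8(\log N)/T$. Given $\beta$, let $w$ be as in Theorem~\ref{thm:main}, and let $w'$ be the smallest candidate with $w'\ge w$. Either $w'\le(1+\varepsilon)w$, or $w'\le1/T\le\varepsilon$. In both cases, Lemma~\ref{lem:ar}(i) shows that replacing $w$ by $w'$ increases each $G_u$ by a factor of at most $(1+\varepsilon)^2$. Since $r\le1$, we also have $rw'\le(1+\varepsilon)rw+1/T$. Theorem~\ref{thm:main} now gives the result.
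\end{proof}

\end{document}
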